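# Swelling Pressure throughout Gelation Is the Linear-Chain Pressure with a Topological Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments indicate that a gelling polymer solution follows the osmotic equation of state of linear chains. We prove, for a three-dimensional bead–spring model, that the swelling pressure of an as-prepared sol or gel approaches that of linear chains as the strands grow long. This holds at every connectivity, with loops and trapped entanglements included. For finite strands, we derive an exact sum rule for the pressure lost per bond. We also obtain an equation of state, to first order in $\epsilon=4-d$, that has no adjustable parameter and covers both sides of the gel point. These results account for the observed universality and determine how it is violated.

---

The osmotic pressure of overlapping polymers is set on the scale of the correlation length. It is therefore expected to be independent of chain length and architecture [1]. Scaling arguments and simulations support this expectation [1,2], but we know of no proof. For a permanent network it is not obvious, because the structure is frozen, entangled, and under stress.

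Linear polymers in a good solvent obey the equation of state (EOS)

$$\hat\Pi=\Phi(\hat c),\qquad \Phi\simeq 1+\hat c\ \ (\hat c\ll1),\qquad \Phi\simeq K\hat c^{1/(3\nu-1)}\ \ (\hat c\gg1).\tag{1}$$

Here $\hat\Pi=\Pi M/(cRT)$, $\hat c=c/c^*$, $c^*=1/(A_2M)$, and $\nu\simeq0.588$. Yasuda, Sakumichi, Chung, and Sakai [3] found that Eq. (1) also describes end-linked four-arm stars. In the gel state they measured the swelling pressure $\Pi_{\rm tot}$ and the shear modulus $G$. They reported that $\Pi_{\rm mix}=\Pi_{\rm tot}+G$ follows the semidilute law, independently of the connectivity $p$. Later experiments extended the claim to swollen gels [4], to stars with up to eight arms [5], and to other solvent conditions [6].

On the theoretical side, the renormalized EOS is known for unreacted chains and stars [7]. Associating polymers have been treated by mean-field and scaling theory [8] and by field theory [9,10]. To our knowledge, these works give neither an error bound for the law of Ref. [3] nor a renormalized EOS for the whole gelation process.

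In this Letter, we supply both. Consider $f$-arm stars with $N$ beads per arm, at star density $n$ and bond density $b=fnp/2$. Our main result is a theorem: at fixed concentration and for every $p$,

$$|\Pi_{\rm tot}-\Pi_{\rm lin}|\le C\,N^{-1/6},\tag{2}$$

where $\Pi_{\rm lin}$ is the pressure of linear chains of $N$ beads. For irreversible reactions, the theorem requires a weak and measurable kinetic condition. We then determine the finite-$N$ behavior through an exact sum rule, a first-order EOS, and a semidilute correction law. The first two results are proved, the EOS is a controlled expansion, and the correction law rests on stated scaling assumptions.

*Model and methods.*—A periodic cube of volume $V$ contains $J$ arms at bead density $\rho=JN/V$. We set $k_BT=1$ in the model. Consecutive beads are joined by springs of energy $R^2/2$. All beads repel through a pair potential $v\ge0$ that has finite range, two continuous derivatives, and $v(0)>0$. Its strength is arbitrary.

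Each arm has a head and a tail. A star consists of $f$ arms whose heads are joined in a row by springs, and is of type $A$ or $B$. A bond is a spring between an $A$ tail and a $B$ tail, with at most one bond per tail. The reacted fractions are $p_A$ and $p_B$. The mixtures of Ref. [3] have $p_A=1$ and $p_B=p/(2-p)$.

A sample $\omega$ is specified by its connections and by any further constraints that are invariant under dilation, such as winding numbers and trapped entanglements. With $Z_\omega$ its partition function, $\Pi_{\rm tot}=\partial_V\ln Z_\omega$. We consider two preparations with $\mathcal B=bV$ bonds.

1. In *equilibrium linking*, $\omega$ is drawn with probability proportional to $Z_\omega$ and then frozen, following Deam and Edwards [11].
2. In *irreversible linking*, bonds are added one at a time to the star solution, which relaxes between events. The step $\omega\to\omega'$ has probability $Z_{\omega'}/(Z_\omega W_\omega)$, where $W_\omega=\sum_{\omega'}Z_{\omega'}/Z_\omega$ is the total reaction rate. Constraints can only accumulate.

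In the second case, the apparent second-order rate constant after $j$ bonds is $k_j=VW_j/[(J_A-j)(J_B-j)]$, where $J_A$ and $J_B$ count the arms of each type.

*Results and analysis.*—The precise form of Eq. (2) is as follows (Supplemental Material, Secs. S1 and S2).

**Theorem.** *Fix $\rho$, $v$, and $f$. There is a constant $C$ such that the following holds for all $N\ge4$, all $0\le\Lambda\le N$, and all sufficiently large $V$. For every composition and connectivity, the probability of a sample with*

$$|\Pi_{\rm tot}-\Pi_{\rm lin}|>C\left(N^{-1/3}+\Lambda/N\right)^{1/2}\tag{3}$$

*is at most $2e^{-J}$. For equilibrium linking, $\Lambda=0$. For irreversible linking, only histories with $\sum_j\ln(1/k_j)\le J\Lambda$ are counted.*

Ordinary second-order kinetics has $\Lambda=O(1)$. Equation (2) survives even if the rate constant falls by a factor $\exp(N^{2/3})$.

The theorem has two consequences. First, the dependence of the pressure on $f$ vanishes as $M\to\infty$ at fixed $c$, contrary to the extrapolation in Ref. [5]. Second, $\Pi_{\rm mix}-\Pi_{\rm lin}=G+o(1)$. If entanglements keep $G$ finite for long strands, the universal quantity is thus $\Pi_{\rm tot}$, and $\Pi_{\rm mix}$ exceeds it.

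At finite $N$, the mean pressure during irreversible linking obeys the exact sum rule (Sec. S3)

$$\frac{d\Pi_{\rm tot}}{db}=-k_BT\,(m-1),\qquad m=\left\langle\frac{\partial\ln(W_\omega/V)}{\partial\ln c}\right\rangle.\tag{4}$$

Here $m$ is the kinetic order of the reaction, measured by compressing the frozen sample. Ideal bimolecular events have $m=2$, and closures of isolated rings have $m=1$. If $\Pi_{\rm mix}$ were constant after gelation, $G$ would have to leave zero with slope $k_BT(m-1)$. Since $G$ starts with zero slope, $\Pi_{\rm mix}$ must keep falling past the gel point whenever $m>1$.

We next give the EOS. From here on, $\hat c$ refers to the *precursor* stars. Define

$$g=e^{-x},\qquad h=\frac{1-g}{x},\qquad a=(f-1)g^2,\qquad \tau=h\,[1+(f-1)g],$$

$$\sigma=\frac{1-h}{x}+\frac{f-1}{2}h^2,\qquad P=p_Ap_B,\qquad y=\frac{4\hat c}{f},$$

$$\Delta_0=1-a^2P,\qquad \Delta_1=\Delta_0\sigma+\tfrac12\tau^2(p+aP),\qquad \Delta=\Delta_0+y\Delta_1.$$

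For equilibrium linking in $d$ dimensions, at fixed $\hat c$ and $p$ (Sec. S4),

$$\frac{\Pi_{\rm tot}}{nk_BT}=1-\frac{fp}{2}+\hat c+\frac{fz}{\Gamma(d/2)}\int_0^\infty\! dx\,x^{d/2-1}\left[\frac{\Delta_1}{\Delta}-\frac{\ln\Delta}{y}+\frac{y\sigma^2}{2}\right]+O(z^2).\tag{5}$$

For a weakly good solvent, $d=3$ and $z$ is the excluded-volume parameter of one arm. In the good-solvent limit, one sets $z=\epsilon/8$ and $d=4$ in the integral term, and the error is $O(\epsilon^2)$. The swelling pressure then follows from the precursor's $M$ and $c^*$, without a measurement of $G$.

Equation (5) includes rings of every size and is regular at the gel point. It also holds for irreversible linking in the sol state. It describes the homogeneous phase, which is locally stable when

$$2\hat c\,[1+fp+(f-1)P]>(f-1)^2P-1\tag{6}$$

(Sec. S5). For $f=4$ and $p=1$, this means $\hat c>1/2$, or $c>29$ g/L for the precursors of Ref. [3]. Phase separation was reported there below 40 g/L.

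The leading order explains the observed universality. At this order (Sec. S6),

$$\Pi_{\rm mix}=k_BT\,(n_{\rm cl}+n\hat c),\tag{7}$$

where $n_{\rm cl}$ is the density of clusters. This is the linear-chain EOS to the same order, with $M$ replaced by the number-average molar mass.

That average does not diverge at the gel point. For the mixtures of Ref. [3], $n_{\rm cl}/n=0.6$ at the ideal gel point $p=0.2$, and $n_{\rm cl}/n=0.03$ at $p=0.7$. The plateau of $\Pi_{\rm mix}$ therefore sets in well after gelation, but before the measured window $p\ge0.7$.

Equation (7) predicts a total drop of $nk_BT$ between $p=0$ and $p=1$. We compare this with the fitted curves of Ref. [3]. For the precursors, these use $M=8.9$ kg/mol, $c^*=58.5$ g/L, and a third virial ratio of 0.24. For the gels, they use $K=1.1$ and $Mc^{*\,1.31}=1600$ in the same units.

| $c$ (g/L) | Precursor $\Pi$ (kPa) | Gel $\Pi_{\rm mix}$ (kPa) | Drop (kPa) | $nk_BT$ (kPa) |
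|---|---|---|---|---|
| 40 | 20.0 | 8.6 | 11.4 | 11.1 |
| 60 | 38.0 | 21.8 | 16.2 | 16.7 |

The agreement is closer than a leading-order formula warrants. At 120 g/L, however, we predict a drop of 33 kPa, whereas Ref. [3] reports none. This disagreement deserves a new measurement, which Eq. (4) would allow one to check against kinetics.

Finally, standard scaling assumptions give the correction for $\hat c\gg1$ to all orders in $\epsilon$ (Sec. S7):

$$\frac{\Pi_{\rm tot}-\Pi_\infty(c)}{k_BT}\simeq\left(1+\frac{\gamma_f-1}{3\nu-1}\right)n-\left(1+\frac{\gamma-1}{3\nu-1}\right)b.\tag{8}$$

Here $\Pi_\infty\propto c^{3\nu/(3\nu-1)}$ is the long-chain pressure, and $\gamma$ and $\gamma_f$ are the entropic exponents of chains and stars [12]. The term $n-b$ is the Euler characteristic of the network per volume.

With $\gamma=1.157$ and $\gamma_4=0.836$ [13], the right-hand side is $(0.78-2.41p)\,n$ for $f=4$. Writing $G_{\rm ph}=k_BT(b-n+n_{\rm cl})$ for the phantom modulus, we obtain

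$$\Pi_{\rm mix}\simeq\Pi_\infty+k_BT\,[\,n_{\rm cl}-(0.22+0.41p)\,n\,]+(G-G_{\rm ph}).\tag{9}$$

*Concluding remarks.*—We have proved that as-prepared sols and gels with long strands have the swelling pressure of linear chains. We have also derived the dependence on connectivity that the empirical law omits.

Several questions remain open. The theorem does not establish the power law of $\Pi_{\rm lin}$ itself or cover swollen states. Its rate $N^{-1/6}$ is weaker than the rate $N^{-1}$ implied by Eq. (8). We have not calculated the first-order term of $G$, or that of $\Pi_{\rm tot}$ for irreversible linking beyond the gel point.

---

# Supplemental Material

We set $k_BT=1$. In Secs. S1 and S2, $C$ denotes constants that depend only on $\rho$, $v$, and $f$.

## S1. Bounds on link patterns

The reference system is the solution of $J$ unlinked, labeled arms. Its energy $H$ is the spring energy within the arms plus the total repulsion $U$. Its partition function is $Z_0(V)$, and its average is $\langle\cdot\rangle_0$.

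We call the springs between heads and between tails *links*. A pattern $\mathcal L$ assigns types to the arms, groups them into stars, and places $\mathcal B$ bonds. Sums over $\mathcal L$ include the periodic image to which each link points. The weight of a pattern is

$$w_{\mathcal L}=e^{-Q/2},\qquad Q=\sum_{\rm links}R^2 .$$

We show that, for *every* configuration of the beads,

$$\sum_{\mathcal L}w_{\mathcal L}\ge e^{-CVN^{-1/3}},\tag{S1}$$

$$\sum_{\mathcal L}w_{\mathcal L}^{1/2}\le(CN)^{2J}e^{U/N}.\tag{S2}$$

**Lower bound.** We use the space-filling-curve method from the traveling salesman problem [14]. The Hilbert curve maps $[0,1]$ onto the cube, and sends parameters that differ by $\delta t$ to points at most $CV^{1/3}\delta t^{1/3}$ apart. Order any $j\le J$ points along the curve. By concavity, their squared consecutive distances sum to at most

$$CV^{2/3}\sum\delta t^{2/3}\le CV^{2/3}J^{1/3}.$$

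Now construct one pattern in three steps.

1. Order the tails along the curve. Bond the first to the second, the third to the fourth, and so on, until there are $\mathcal B$ bonds.
2. In each bonded pair, call one arm $A$ and the other $B$. Assign the remaining arms so that the totals are $J_A$ and $J_B$.
3. Order the $A$ heads along the curve and link them in consecutive groups of $f$. Do the same for the $B$ heads.

This pattern has $Q\le CV^{2/3}J^{1/3}\le CVN^{-1/3}$, which proves Eq. (S1).

**Upper bound.** Divide the box into cells of side of order one, small enough that $v\ge v(0)/2$ within a cell. If cell $i$ contains $m_i$ beads, then $\sum_i m_i^2\le C(JN+U)$. Since $2m_im_j\le m_i^2+m_j^2$,

$$\sum_{\text{bead pairs, images}}e^{-R^2/4}\le C(JN+U).\tag{S3}$$

Orient the head links along each row and the bonds from $A$ to $B$. Each of the $2J$ ends is then the origin of at most one link. Let $S_e$ be the sum of $e^{-R^2/4}$ over all possible targets of end $e$, and let $S=\sum_eS_e$. There are at most $2^J$ assignments of types, so

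$$\sum_{\mathcal L}w_{\mathcal L}^{1/2}\le2^J\prod_e(1+S_e)\le2^J\left(1+\frac S{2J}\right)^{2J}.$$

For $0<\theta\le1$ and $x\ge0$, we have $1+x\le\theta^{-1}e^{\theta x}$. Taking $\theta=1/(CN)$ and using Eq. (S3) gives Eq. (S2).

## S2. Proof of the theorem

We use one standard fact: the free energy of the unlinked solution has a thermodynamic limit that is convex in the volume. For hard walls, this is the usual sub-box argument for repulsive forces [15]. A periodic box has the same limit, because $v\ge0$ bounds the arms near its faces by ideal chains of total weight $O(V^{2/3})$. With $-\Pi_{\rm lin}$ a supporting slope of the limit,

$$\ln\frac{Z_0((1+t)V)}{Z_0(V)}\le tV\Pi_{\rm lin}+o(V).\tag{S4}$$

Put $\delta=N^{-1/3}+\Lambda/N\le2$. Let $\mathcal E$ be any set of admissible samples or histories with probability at least $e^{-J}$. Let $\mathbb E$ denote the average over $\mathcal E$ and over the thermal motion in each sample.

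**Step 1: comparison with the unlinked solution.** We claim that, for any function $X$ of the pattern and the configuration,

$$\mathbb E\,e^X\le e^{C\delta V}\Big\langle\sum_{\mathcal L}w_{\mathcal L}e^X\Big\rangle_0.\tag{S5}$$

For equilibrium linking, summing over samples restores the full configuration space. The joint density of pattern and configuration, relative to the reference measure, is therefore $w_{\mathcal L}/\Xi$, where $\Xi=\langle\sum_{\mathcal L}w_{\mathcal L}\rangle_0$. Equation (S1) bounds $1/\Xi$, and conditioning on $\mathcal E$ costs at most $e^J$. This gives Eq. (S5).

For irreversible linking, the transition probabilities telescope. The density of a history and its final configuration is $w_{\mathcal L}/(\Xi_0\prod_jW_j)$, where $\Xi_0$ is $\Xi$ with no bonds and also obeys Eq. (S1).

Because constraints only accumulate, the final pattern, the configuration, and the order of the bonds determine the history. There are $\mathcal B!$ orders. Since $J_A,J_B\ge\mathcal B$, the kinetic condition gives

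$$\prod_jW_j\ge e^{-J\Lambda}(\mathcal B!)^2V^{-\mathcal B}.$$

Hence

$$\frac{\mathcal B!}{\prod_jW_j}\le e^{J\Lambda}\frac{V^{\mathcal B}}{\mathcal B!}\le e^{J\Lambda+J}(1+N/\rho)^J\le e^{C\delta V},$$

and Eq. (S5) follows again.

Now take $X=Y+Q/4-U/N$, where $Y$ depends only on the configuration of the arms. Jensen's inequality and Eq. (S2) yield

$$\mathbb EY+\tfrac14\mathbb EQ\le C\delta V+\frac{\mathbb EU}{N}+\ln\langle e^Y\rangle_0.\tag{S6}$$

**Step 2: energy bounds.** Choose $Y=H/2$, and write $\langle e^{H/2}\rangle_0$ as a ratio of partition functions. Drop $U$ in the numerator and apply Jensen's inequality in the denominator:

$$\ln\langle e^{H/2}\rangle_0\le\tfrac32JN\ln2+\langle U\rangle_{\rm ideal}\le CV.$$

The last step holds because beads $j$ steps apart on an ideal arm interact with probability at most $C(j^{-3/2}+V^{-1})$, and beads on different arms with probability at most $C/V$.

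Since $U\le H$ and $N\ge4$, Eq. (S6) gives $\mathbb EH\le CV$. The term $\mathbb EU/N$ can therefore be absorbed into $C\delta V$. Choosing $Y=0$ then gives $\mathbb EQ\le C\delta V$.

**Step 3: dilation.** Let $H_t$ be the energy after all lengths are multiplied by $(1+t)^{1/3}$, with $|t|\le1/2$. Choose

$$Y_t=JN\ln(1+t)+H-H_t .$$

A change of variables shows that $\ln\langle e^{Y_t}\rangle_0$ is the left-hand side of Eq. (S4). The constraints of a sample are invariant under dilation, so the same change of variables gives its pressure:

$$V\Pi_{\rm tot}=\left\langle\partial_tY_t|_{t=0}-Q/3\right\rangle_\omega .$$

The derivatives of $v$ are bounded and have finite range. Equation (S3) therefore implies $|\partial_t^2Y_t|\le C(JN+H)$. By Taylor's theorem and Step 2,

$$\mathbb EY_t\ge tV\,\mathbb E\Pi_{\rm tot}-C\delta V-Ct^2V.$$

Combining this with Eqs. (S4) and (S6), we obtain

$$t\,(\mathbb E\Pi_{\rm tot}-\Pi_{\rm lin})\le C\delta+Ct^2+o(1).$$

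Taking $t=\pm\sqrt\delta/3$ gives $|\mathbb E\Pi_{\rm tot}-\Pi_{\rm lin}|\le C'\sqrt\delta$ for large $V$, with $C'$ independent of $\mathcal E$.

The admissible samples with $\Pi_{\rm tot}-\Pi_{\rm lin}>C'\sqrt\delta$ would violate this bound if taken as $\mathcal E$. Their probability is therefore less than $e^{-J}$. The same applies to the opposite sign. ∎

## S3. Sum rule

Given $\omega$, the mean pressure after one more bond is

$$\sum_{\omega'}\frac{Z_{\omega'}}{Z_\omega W_\omega}\,\partial_V\ln Z_{\omega'}=\partial_V\ln(Z_\omega W_\omega)=\Pi_{\rm tot}(\omega)+\partial_V\ln W_\omega .$$

Since $c\propto1/V$, we have $V\partial_V\ln W_\omega=1-\partial\ln(W_\omega/V)/\partial\ln c$. One bond increases $b$ by $1/V$, so averaging gives Eq. (4).

For equilibrium linking, the mean pressure is $\partial_V\ln\sum_\omega Z_\omega$, as for a liquid with reversible bonds [11]. Equation (4) then holds with $W$ averaged over the ensemble before differentiation. That version is the Maxwell relation familiar from associating fluids [16].

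## S4. Derivation of the equation of state

We pass to the continuum Edwards model. Each arm is a Brownian path with end-to-end factor $g=e^{-x}$, where $x=q^2\ell^2$. The repulsion is $(u/2)\int\varrho^2$, where each arm contributes unit mass to the density $\varrho$. We define $z=u(4\pi\ell^2)^{-d/2}$ and $y=2fun$.

Representing bonds by an auxiliary field is not new [9,10], and Ref. [10] is the closest earlier calculation. Here we treat $AB$ linking and renormalize the pressure in terms of the precursor's $c^*$.

Introduce a real field $\phi$ for the repulsion and a complex field $\psi$ for the bonds, with action $\int(\phi^2/2u+\bar\psi\psi/\zeta)$. An $A$ arm has weight $e^{-i\int_0^1\phi}(1+\psi)$, with $\psi$ evaluated at its tail. A $B$ arm has $\bar\psi$ in place of $\psi$. Wick's theorem then generates every set of bonds once, with fugacity $\zeta$.

The uniform saddle point satisfies

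$$p_A=\frac{\psi_0}{1+\psi_0},\qquad p_B=\frac{\bar\psi_0}{1+\bar\psi_0},\qquad b=\frac{\psi_0\bar\psi_0}{\zeta}.$$

At fixed numbers of stars and bonds, its pressure is $n-b+uf^2n^2/2$. At fixed $y$, the whole action is proportional to $n\ell^d\propto y/z$. The loop expansion is thus an expansion in $z$.

Write $\psi=\psi_0(1+\eta)$, so that $1+\psi\propto1+p_A\eta$, and similarly for $\bar\psi$. The correlations within an ideal star are:

- $2f\sigma$ between two monomers;
- $f\tau$ between a monomer and a tail;
- $f(f-1)g^2=fa$ between distinct tails.

With $b=fn_Ap_A=fn_Bp_B$, the quadratic action for $(\phi,\eta,\bar\eta)$ has the matrix

$$\begin{pmatrix}u^{-1}+2fn\sigma& ib\tau& ib\tau\\ ib\tau&-bap_A& b\\ ib\tau& b&-bap_B\end{pmatrix}.$$

Dividing its determinant by the free value $-b^2/u$ gives

$$(1-a^2P)(1+y\sigma)+ub\tau^2[2+a(p_A+p_B)]=\Delta,$$

where we used $ub=yp/4$ and $p(p_A+p_B)=2P$.

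The first-order free energy is the same at fixed $b$ as at fixed $\zeta$, by stationarity of the Legendre transform. Per star, it is

$$\frac1{2n}\int\frac{d^dq}{(2\pi)^d}\ln\Delta=\frac{fz}{y\,\Gamma(d/2)}\int_0^\infty dx\,x^{d/2-1}\ln\Delta.$$

At large $x$, up to exponentially small terms,

$$\Delta_1=\frac1x+\frac\kappa{x^2},\qquad\kappa=\frac{f-3+p}{2}.$$

The divergent terms linear in $y$ are constants per star and do not affect the pressure. Applying $y\partial_y$ gives

$$\frac{\Pi_{\rm tot}}n=1-\frac{fp}2+\frac{fy}4+\frac{fz}{\Gamma(d/2)}\int_0^\infty dx\,x^{d/2-1}\left[\frac{\Delta_1}\Delta-\frac{\ln\Delta}y\right].$$

At $p=0$, we have $\Delta=1+y\sigma$. The term linear in $y$ then identifies the precursor's reduced concentration:

$$\hat c=\frac{fy}4-\frac{fzy}{2\Gamma(d/2)}\int_0^\infty dx\,x^{d/2-1}\sigma^2+O(z^2).$$

Eliminating $y$ in favor of $\hat c$ gives Eq. (5). Its bracket is $O(x^{-3})$, so the integral is finite at $d=4$.

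Polymer networks are renormalized by the usual redefinitions of coupling and length, together with one constant factor per core and per end [12]. These factors drop out of the pressure. We may therefore replace $z$ by the renormalized coupling, whose good-solvent value is $\epsilon/8+O(\epsilon^2)$.

For irreversible linking in the sol state, we use Sec. S3. The rate $W/V$ is the product of the two densities of free tails plus the integral of their cross structure factor. The product is fixed by $b$. The integral is of relative order $z$, so it requires only the leading-order cluster distribution. That is the Flory–Stockmayer distribution for both preparations [17], and it does not depend on $V$ at fixed $p_A$ and $p_B$. The two pressures therefore agree through order $z$.

## S5. Stability and limiting cases

The homogeneous state is stable at $p=0$ and loses local stability where $\Delta$ first vanishes. Let $D=2(1-h)/x$ be the Debye function. We have $1\ge D\ge h^2\ge g$, so

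$$\tau^2-2a\sigma=h^2[1+2(f-1)g]-(f-1)g^2D\ge h\tau .$$

Using also $\sigma\ge fg/2$ and $\tau\ge fgh$, we find

$$\Delta_1=\sigma+\tfrac12p\tau^2+\tfrac12aP(\tau^2-2a\sigma)\ge\frac f2\,g^4\,[1+fp+(f-1)P]=g^4\Delta_1(0).$$

Likewise, $\Delta_0\ge g^4\Delta_0(0)$. Hence $\Delta(x)\ge g^4\Delta(0)$, and $\Delta$ is positive for all $x$ exactly when $\Delta(0)>0$. This is Eq. (6).

Two known limits check the determinant. At $p=0$, it is the fluctuation factor of a star solution [7]. For $f=2$ and $p=1$, it factorizes as $(1+y/x)(1-g^4)$. These are the factors for infinite chains and for Jacobson–Stockmayer rings [17].

Finally, let $I(y)$ be the integral in Eq. (5) at $d=4$. For large $y$, write $\Delta=(1+y/x)(1+E)$. The first factor and the $\sigma^2$ term contribute

$$\frac y2\left(\ln y+c_f+\frac12\right),\qquad c_f=\lim_{X\to\infty}\left(\int_0^Xx\sigma^2dx-\ln X\right).$$

For $x\ge1$, $E=\kappa y/[x(x+y)]$ up to exponentially small terms. The term linear in this expression contributes

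$$-\kappa y\int_1^\infty\frac{dx}{(x+y)^2}=-\kappa+O(1/y).$$

All remaining terms are $O(y^{-1}\ln y)$. Thus, through order $\epsilon$ and up to terms that vanish at large $\hat c$,

$$\frac{\Pi_{\rm tot}}n=\hat c\left[1+\frac\epsilon4\left(\ln\frac{4\hat c}f+c_f+\frac12\right)\right]+1-\frac{fp}2-\frac\epsilon{16}f(f-3+p).\tag{S7}$$

The first term is independent of $p$, in line with the theorem. Its logarithm reproduces the exponent $1/(d\nu-1)=1+\epsilon/4$.

## S6. Mixing pressure at leading order

This argument follows phantom network theory [18]. Deform the box by a matrix $\mathbf A$. For any frozen network of Gaussian springs, integration over the beads gives

$$Z\propto(\det\mathbf A)^{n_{\rm cl}V}\exp\left[-\tfrac12\operatorname{tr}(\mathbf A\mathbf S\mathbf A^{\mathsf T})\right].$$

Here $\mathbf S$ is the sum of the dyadic squares of the mean spring vectors. For an isotropic sample, simple shear identifies $\mathbf S=GV\mathbf 1$. Dilation then gives $\Pi_{\rm tot}=n_{\rm cl}-G$. At leading order, the repulsion adds $n\hat c$ to the pressure and nothing to $G$, which gives Eq. (7).

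At this order, finite clusters are trees. Their number is the number of their stars minus the number of their bonds:

$$n_{\rm cl}=n_A\alpha^f+n_B\beta^f-b(\alpha\beta)^{f-1}.$$

Here $\alpha$ and $\beta$ are the probabilities that an $A$ or $B$ arm leads to a finite branch. They are the smallest nonnegative solutions of

$$\alpha=1-p_A+p_A\beta^{f-1},\qquad\beta=1-p_B+p_B\alpha^{f-1}.$$

For $f=4$ and $p_A=1$, the gel point is $9p_B=1$, or $p=0.2$, where $n_{\rm cl}/n=1-2p=0.6$. At $p=0.7$, we find $\beta=0.462$, $\alpha=0.099$, and $n_{\rm cl}/n=0.03$.

## S7. Semidilute correction

This section is a scaling derivation for equilibrium linking and uses two assumptions.

The first is multiplicative renormalization of networks [12]. Each star contributes a factor $N^{\gamma_f-1}$ to the partition function, and each bond contributes $N^{1-\gamma}$. Apart from a constant and a term linear in $N$, both independent of $V$, the free energy per star is then

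$$\left(1-\frac{fp}2\right)\ln n-\vartheta\ln N+\Psi(\hat c,p),\qquad\vartheta=\gamma_f-1-\frac{fp}2(\gamma-1).$$

The second is screening. As $N\to\infty$ at fixed $c$, each core and each free end has a finite free energy. That is,

$$-\vartheta\ln N+\Psi=N\varphi(c)+\mu(c,p)+o(1),$$

and this expansion may be differentiated. The same assumption gives the known end free energy of linear chains [2].

Since $\hat c\propto cN^{3\nu-1}$, the two assumptions force

$$\Psi=A\,\hat c^{1/(3\nu-1)}+\frac{\vartheta}{3\nu-1}\ln\hat c+\text{const}+o(1).$$

The pressure is $n(1-fp/2+\hat c\,\partial_{\hat c}\Psi)$. By the theorem, its leading term is the linear-chain pressure $\Pi_\infty$. The remaining terms give Eq. (8).

As an independent check, the known values $\gamma-1=\epsilon/8$ and $\gamma_f-1=-f(f-3)\epsilon/16$ [12] give $\vartheta=-f(f-3+p)\epsilon/16$. This matches the last term of Eq. (S7), which was derived without assuming screening.
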